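\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Sach}{S_{\mathrm{ach}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{On the Sum-Rate Capacity of the Gaussian Many-to-One X Channel: A Single-Receiver Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gaussian many-to-one X channel has $K$ transmitter--receiver pairs. Receiver 1 hears every transmitter, each other receiver hears only its own, and every link carries a message. Prasad, Bhashyam and Chockalingam found conditions under which two simple strategies reach its sum-rate capacity. In the first, all interference is treated as noise. In the second, two transmitters form a multiple access channel at receiver 1 and the remaining interference is treated as noise. This paper gives one short proof of both results, for every $K$ and under the same conditions. An explicit multi-antenna receiver is shown to decode all the messages of any reliable code, and its sum-rate bound is a determinant that matches the achievable rate. The entropy power inequality, extremal inequalities, and the useful and smart genie lemmas are not needed. Changing the noise covariance of this receiver yields bounds on the gap from capacity in other regions. A consequence for the many-to-one interference channel and a numerical example are also given.
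\end{abstract}

{\em {\bfseries keywords:} Many-to-one X channel, interference channel, multiple access bound, sum capacity.}

\section{Introduction}

In an interference network \cite{Carleial}, several transmitters send independent messages to several receivers over a shared medium. The interference channel (IC) has one message for each transmitter--receiver pair, and the X channel (XC) has one for each link. When the cross links are weak enough, Gaussian codebooks with interference treated as noise are sum-rate optimal, both for the two-user Gaussian IC \cite{AV,SKC,MK} and for the corresponding XC \cite{HCJ}.

A network is called many-to-one if only receiver 1 is exposed to interference. For the Gaussian many-to-one IC, the capacity region is known up to a constant gap \cite{BPT}, and the sum-rate capacity is known at low interference \cite{AV,CJ}. Prasad, Bhashyam and Chockalingam \cite{PBC} studied the many-to-one XC through the following family of strategies.

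\begin{definition}[\cite{PBC}]
Strategy $\M m$ uses Gaussian codebooks. A group of $m$ transmitters, including transmitter 1, sends only to receiver 1, as in a multiple access channel (MAC). Each remaining transmitter sends only to its own receiver, and receiver 1 treats its signal as noise.
\end{definition}

The main result of \cite{PBC} gives channel conditions under which $\M1$ or $\M2$ attains the sum-rate capacity of the $K\times K$ channel.\footnote{See Theorems 1, 2 and 4 and Section IV-A of \cite{PBC}. We use the numbering of the arXiv version.} It is restated as Theorem \ref{thm:main} below. The converse for $\M2$ in \cite{PBC} has several parts. A degradedness lemma reassigns the cross messages. A useful genie lemma shows that Gaussian inputs maximize a difference of entropies, by means of an extremal inequality \cite[Lemma 5]{AV} that rests on the entropy power inequality. A smart genie lemma shows that the side information does not raise the rate, and the two genie parameters are then eliminated. Related sum-rate bounds were later obtained for the many-to-one IC \cite{GCB}, and extended to the general $K$-user IC \cite{CMB}, again with useful and smart genies.

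We replace all of these parts by one construction. The output of receiver 1 is written as a linear combination of several antenna signals, one for each interferer and one that is free of interference. A receiver holding these antennas can run the $K$ original decoders in turn. The ordinary MAC sum-rate bound therefore applies to it, and a rank-one determinant formula finishes the proof.

The idea of an outer bound in which one receiver decodes everything is due to Sato \cite{Sato77,Sato81} and was developed by Kramer \cite{Kramer}. The closest earlier method is the genie-MAC bound of Jose and Vishwanath \cite{JV}. They pose an optimization over multi-antenna receivers that simulate the receivers of an IC successively, and they solve it for rank-one channel matrices. Our receiver is of their type, adapted to the message set of the XC. For $\M1$, short arguments are already available. Tuninetti \cite[Theorem 2 and Example 1]{Tuninetti} obtains the IC version from an extension of Kramer's bound, using only the maximum entropy property of the Gaussian law. Cadambe and Jafar \cite{CJ} argue by degradedness, with the same splitting of the noise at receiver 1 that we use, and they point out that cross messages can be allowed. The contribution here is an explicit receiver that makes the MAC bound tight for $\M2$ and covers $\M1$ at the same time. We know of no earlier proof of the $\M2$ result along these lines. Remark \ref{rem:genie} relates the receiver to the genie of \cite{PBC}.

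Section \ref{sec:model} fixes the model and proves the MAC bound. Section \ref{sec:three} shows how the receiver is found when $K=3$. Section \ref{sec:K} proves the theorem for all $K$ and derives two gap bounds. The many-to-one IC, a numerical example and conclusions occupy Sections \ref{sec:ic}--\ref{sec:concl}. The complete proof of the main theorem consists of Sections \ref{sec:model} and \ref{sec:main}.

\section{System Model}
\label{sec:model}

\subsection{The $K\times K$ channel in standard form}

The channel is real, with outputs
\begin{equation}
y_1=x_1+\sum_{j=2}^K h_jx_j+n_1,\qquad y_j=x_j+n_j,\quad j=2,\dots,K.
\label{eq:channel}
\end{equation}
Each noise is $\mathcal N(0,1)$, independent over time and independent of the messages. Transmitter 1 encodes a message $W_{11}$, and transmitter $j\ge2$ encodes a pair $(W_{1j},W_{jj})$. The $2K-1$ messages are independent and uniform. Codewords have length $n$, and those of transmitter $j$ have average power at most $P_j$. Receiver 1 must decode $W_{11},\dots,W_{1K}$, and receiver $j\geq2$ must decode $W_{jj}$.

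A sequence of codes is \emph{reliable} if the average error probability $P_{e,i}^{(n)}$ of each receiver $i$ tends to zero. The sum-rate capacity $S$ is the supremum of the sum-rates of reliable sequences. Logarithms are to base 2.

\subsection{Achievable sum-rates}

The following notation lets us treat $\M1$ and $\M2$ together.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Strategy & Wanted signal $u$ & Its power $Q$ & Interferers $\J$\\
\hline
$\M1$ & $x_1$ & $P_1$ & $\{2,\dots,K\}$\\
$\M2$, with transmitters $1$ and $k$ & $x_1+h_kx_k$ & $P_1+h_k^2P_k$ & $\{2,\dots,K\}\setminus\{k\}$\\
\hline
\end{tabular}
\end{center}
In both cases $y_1=u+\sum_{j\in\J}h_jx_j+n_1$, and the power of interference plus noise is
\[
T=1+\sum_{j\in\J}h_j^2P_j .
\]
Standard Gaussian random coding for the MAC and the point-to-point channel \cite{EGK} achieves every sum-rate below
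\begin{equation}
\Sach=\frac12\log\Big(1+\frac QT\Big)+\frac12\sum_{j\in\J}\log(1+P_j).
\label{eq:ach}
\end{equation}
Only the converse $S\le\Sach$ is at issue.

\subsection{A receiver that decodes every message}
\label{sec:single}

Fix a reliable sequence of codes. Call a signal a \emph{copy} of $y_i$ if, over the whole block, it has the same joint law with the messages as $y_i$. For example, if $i\ge2$, then $x_i$ plus independent white Gaussian noise of variance at most 1 becomes a copy of $y_i$ once we add fresh noise to bring the variance up to 1.

We shall run the $K$ decoders of the code one after another, each on a copy formed by subtracting codewords that are already decoded. Error propagation is harmless. Let $E_i$ be the event that decoder $i$ fails on the copy formed with the \emph{true} codewords, so that $\Pr(E_i)=P_{e,i}^{(n)}$. Outside $\bigcup_iE_i$, every decision and every subtraction is correct, by induction. The total error probability is thus at most $\sum_iP_{e,i}^{(n)}\to0$, however the noises of the copies depend on one another.

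The only entropy estimate in this paper is the usual MAC bound.

\begin{lemma}
\label{lem:mac}
Let $\br=G\,(x_1,\dots,x_K)^\top+\bz$, where $G$ is a fixed matrix and $\bz\sim\mathcal N(0,N)$, $N\succ0$, is independent over time and independent of the messages. Put
$\Sigma=N+G\diag(P_1,\dots,P_K)G^\top$.
If a possibly randomized decoder recovers all the messages from $\br^n$ with vanishing error probability, then the sum-rate $R$ satisfies
\[
R\le\frac12\log\frac{\det\Sigma}{\det N}.
\]
\end{lemma}

\begin{IEEEproof}
The transmitters are independent, so the covariance of $\br$ at time $t$ is $\Sigma_t=N+G\diag(\Var x_{it})G^\top$. The power constraints give $\frac1n\sum_t\Sigma_t\preceq\Sigma$. With $W$ denoting all the messages,
\[
nR-o(n)\stackrel{(a)}{\le} I(W;\br^n)=h(\br^n)-h(\bz^n)
\stackrel{(b)}{\le}\frac12\sum_{t=1}^n\log\frac{\det\Sigma_t}{\det N}
\stackrel{(c)}{\le}\frac n2\log\frac{\det\Sigma}{\det N}.
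\]
Here $(a)$ is Fano's inequality. Step $(b)$ holds because entropy is subadditive and is maximized by the Gaussian law for a given covariance. Step $(c)$ holds because $\log\det$ is concave and increasing.
\end{IEEEproof}

\section{Analysis of Strategy $\M2$ for the $3\times3$ Many-to-One XC}
\label{sec:three}

The case $K=3$ shows where the receiver and the channel condition come from. Write $a=h_2$ and $b=h_3$, and take $k=2$; the case $k=3$ is symmetric. Then $u=x_1+ax_2$, $Q=P_1+a^2P_2$ and $T=1+b^2P_3$.

\begin{theorem}[{\cite[Theorem 2]{PBC}}]
\label{thm:three}
If $b^2<1$ and $a^2\ge(1+b^2P_3)^2/(1-b^2)$, then $\M2$ attains the sum-rate capacity of the $3\times3$ channel.
\end{theorem}

\begin{IEEEproof}
Put $h_0=\sqrt{1-b^2}$. Consider two antennas with independent $\mathcal N(0,1)$ noises,
\[
r_0=c_0u+z_0,\qquad r_3=c_3u+x_3+z_3,
\]
whose gains are to satisfy $h_0c_0+bc_3=1$ and $|c_0a|\ge1$. The first requirement makes $h_0r_0+br_3$ a copy of $y_1$, which gives $W_{11},W_{12},W_{13}$. Removing $x_1$ from $r_0$ leaves $c_0ax_2+z_0$, which gives $W_{22}$ by the second requirement. Now $u$ is known, and removing it from $r_3$ gives $W_{33}$. By Lemma \ref{lem:mac},
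\[
S\le\frac12\log(1+P_3)+\frac12\log\bigg(1+Q\Big(c_0^2+\frac{c_3^2}{1+P_3}\Big)\bigg).
\]
Since $h_0^2+b^2(1+P_3)=T$, the Cauchy--Schwarz inequality shows that the least value of $c_0^2+c_3^2/(1+P_3)$ on the line $h_0c_0+bc_3=1$ is $1/T$. It is reached at $c_0=h_0/T$, $c_3=b(1+P_3)/T$. At this point the bound equals \eqref{eq:ach}, and $|c_0a|\ge1$ is the hypothesis on $a$.
\end{IEEEproof}

\section{Extension to the $K\times K$ Many-to-One XC}
\label{sec:K}

\subsection{Sum-rate optimality of strategies $\M1$ and $\M2$}
\label{sec:main}

\begin{theorem}[{\cite[Theorem 4 and Section IV-A]{PBC}}]
\label{thm:main}
The sum-rate capacity of the $K\times K$ Gaussian many-to-one XC equals the rate \eqref{eq:ach} of
\begin{enumerate}
\item[(i)] strategy $\M1$, if $\sum_{j=2}^Kh_j^2\le1$;
\item[(ii)] strategy $\M2$ with transmitters $1$ and $k$, if
\begin{equation}
\sum_{j\ne1,k}h_j^2<1\qquad\text{and}\qquad
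h_k^2\ge\frac{\big(1+\sum_{j\ne1,k}h_j^2P_j\big)^2}{1-\sum_{j\ne1,k}h_j^2}.
\label{eq:cond}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Add a silent interferer with index 0, by setting
\[
\J_0=\J\cup\{0\},\qquad x_0=0,\qquad P_0=0,\qquad h_0=\Big(1-\sum_{j\in\J}h_j^2\Big)^{1/2}.
\]
In the rest of the proof, sums and products run over $\J_0$. We have $\sum h_j^2=1$ and $\sum h_j^2(1+P_j)=T$. Consider the receiver with antennas
\begin{equation}
\boxed{\;r_j=c_ju+x_j+z_j,\qquad c_j=\frac{h_j(1+P_j)}{T},\qquad j\in\J_0,\;}
\label{eq:receiver}
\end{equation}
where the $z_j$ are independent white $\mathcal N(0,1)$ noises. Its gains satisfy
\begin{equation}
\sum h_jc_j=1,\qquad \sum\frac{c_j^2}{1+P_j}=\frac1T.
\label{eq:identities}
\end{equation}
Given any reliable sequence of codes, this receiver recovers all the messages by the following steps, as explained in Section \ref{sec:single}.
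\begin{enumerate}
\item The signal $\sum h_jr_j=u+\sum h_jx_j+\sum h_jz_j$ is a copy of $y_1$, because its noise has variance $\sum h_j^2=1$. Decoder 1 returns $W_{11},\dots,W_{1K}$, and $W_{11}$ determines $x_1$.
\item This step occurs only in case (ii). Condition \eqref{eq:cond} says that $c_0^2h_k^2=h_0^2h_k^2/T^2\ge1$. Hence the noise in
\[
\frac{r_0-c_0x_1}{c_0h_k}=x_k+\frac{z_0}{c_0h_k}
\]
has variance at most 1, and we obtain a copy of $y_k$. Decoder $k$ returns $W_{kk}$, which together with $W_{1k}$ determines $x_k$.
\item In either case $u$ is now known. For each $j\in\J$, the signal $r_j-c_ju=x_j+z_j$ is a copy of $y_j$, and decoder $j$ returns $W_{jj}$.
\end{enumerate}
Lemma \ref{lem:mac} therefore applies, with $N=I$ and $\Sigma=\diag(1+P_j)+Q\,\bc\bc^\top$, where $\bc=(c_j)_{j\in\J_0}$. The formula $\det(A+Q\,\bc\bc^\top)=(1+Q\,\bc^\top A^{-1}\bc)\det A$ and \eqref{eq:identities} give
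\[
S\le\frac12\log\det\Sigma=\frac12\log\bigg[\Big(1+\frac QT\Big)\prod(1+P_j)\bigg]=\Sach .
\]
The reverse inequality is the achievability of \eqref{eq:ach}.
\end{IEEEproof}

\begin{remark}
\label{rem:genie}
In case (ii), $r_0/c_0=u+(T/h_0)z_0$ is the genie signal of \cite{PBC} at the parameter values finally chosen there. For $K=3$ and $b\ne0$, our receiver is even equivalent to their genie-aided receiver 1. In their proof, however, the messages of each interferer $j$ are counted at receiver $j$. This leaves the entropy of the noisy interference in the bound with a negative sign, and the extremal inequality is used to control it. Step 3 counts those messages at the same receiver as all the others. The only entropy subtracted is then that of Gaussian noise, which is a constant.
\end{remark}

\subsection{Gap from optimality of strategies $\M3$ and $\M1$}

The same receiver gives bounds outside the regions of Theorem \ref{thm:main} if we change its noise covariance. Take $u$, $Q$, $\J$ and $T$ from either row of the table. Keep $x_0=0$ and $P_0=0$, but let $h_0$ be any real number. Write $\bh=(h_j)_{j\in\J_0}$ and $D=\diag(P_j)_{j\in\J_0}$.

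\begin{lemma}
\label{lem:cov}
Let $N\succ0$ be indexed by $\J_0$, with diagonal entries at most 1 and $\bh^\top N\bh=1$. Put $\bc=(N+D)\bh/T$. If $u=x_1+h_kx_k$, assume also that $|c_0h_k|\ge1$. Then
\[
S\le\frac12\log\Big(1+\frac QT\Big)+\frac12\log\frac{\det(N+D)}{\det N}.
\]
\end{lemma}

\begin{IEEEproof}
Use the antennas $r_j=c_ju+x_j+z_j$ with these gains and with $\bz\sim\mathcal N(0,N)$. From $\bh^\top(N+D)\bh=T$ we get $\bh^\top\bc=1$ and $\bc^\top(N+D)^{-1}\bc=1/T$. The noise $\bh^\top\bz$ has variance 1 and each $z_j$ has variance at most 1. The three decoding steps thus remain valid, with fresh noise added in step 3 where necessary. Apply Lemma \ref{lem:mac} with $\Sigma=N+D+Q\,\bc\bc^\top$.
\end{IEEEproof}

A diagonal $N$ recovers \cite[Theorem 3]{PBC}. That result assumes $b^2\ge1$, and its original proof also lets one receiver decode every message.

\begin{theorem}
\label{thm:M3}
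Let $K=3$, $T=1+b^2P_3$ and $0<\rho^2<1$. If $a^2\ge T^2/\rho^2$ and $b^2\ge1-\rho^2$, then the sum-rate of $\M3$ is within
\[
\frac12\log\frac{1-\rho^2/T}{1-\rho^2}
\]
bits of $S$.
\end{theorem}

\begin{IEEEproof}
In Lemma \ref{lem:cov}, take $k=2$, $h_0=\rho$ and $N=\diag\big(1,(1-\rho^2)/b^2\big)$. Then $c_0=\rho/T$, the hypotheses hold, and $\det(N+D)/\det N=(T-\rho^2)/(1-\rho^2)$. Subtract from the resulting bound the sum-rate $\frac12\log(T+Q)$ of $\M3$.
\end{IEEEproof}

For $\M1$, we reduce the noise only in the direction of $\bh$.

\begin{theorem}
\label{thm:gap}
Let $\beta=\sum_{j=2}^Kh_j^2$. For all gains and powers, the sum-rate of $\M1$ is within $\frac12\log\max\{1,\beta\}$ bits of $S$. In particular, the gap is at most $\frac12\log(K-1)$ bits if $h_j^2\le1$ for $j=2,\dots,K$.
\end{theorem}

\begin{IEEEproof}
By Theorem \ref{thm:main} we may assume $\beta>1$. In Lemma \ref{lem:cov}, take $u=x_1$, $h_0=0$ and $N=I-(\beta-1)\beta^{-2}\,\bh\bh^\top$. This matrix has eigenvalue $1/\beta$ along $\bh$ and eigenvalue 1 on the orthogonal complement. Hence $0\prec N\preceq I$, $\bh^\top N\bh=1$ and $\det N=1/\beta$. Since $\det(N+D)\le\det(I+D)$, the lemma gives $S\le\Sach+\frac12\log\beta$.
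\end{IEEEproof}

\begin{remark}
For the region $h_j^2\le1$, the gap stated in \cite[Theorem 6]{PBC} is $K/2-1$ bits. This equals $\frac12\log(K-1)$ for $K=2,3$ and exceeds it for $K\ge4$. In that region, the logarithmic gap can also be extracted from the power-dependent estimate inside their proof, by a telescoping sum.
\end{remark}

\section{The $K$-User Gaussian Many-to-One Interference Channel}
\label{sec:ic}

The many-to-one IC is the channel \eqref{eq:channel} without the messages $W_{12},\dots,W_{1K}$. Every outer bound for the XC applies to it. Since $\M1$ uses no cross messages, Theorems \ref{thm:main}(i) and \ref{thm:gap} hold for the IC as well. With the side information chosen in \cite{PBC}, their result on interference cancellation follows at once. Users $2,\dots,K$ may be numbered in any order.

\begin{theorem}[{\cite[Theorem 7]{PBC}}]
Let $1\le k\le K$. Suppose that $\sum_{j>k}h_j^2\le1$ and that $h_i^2\ge1+P_1+\sum_{j>i}h_j^2P_j$ for $2\le i\le k$. Then the many-to-one IC has sum-rate capacity
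\[
\frac12\log\bigg(1+\frac{P_1}{1+\sum_{j>k}h_j^2P_j}\bigg)+\frac12\sum_{j=2}^K\log(1+P_j).
\]
\end{theorem}

\begin{IEEEproof}
For the converse, reveal $x_2,\dots,x_k$ to receiver 1. The network splits into $k-1$ point-to-point links and a many-to-one IC with users $1,k+1,\dots,K$. Theorem \ref{thm:main}(i) applies to the latter, which is just one more point-to-point link if $k=K$.

For achievability, use Gaussian codebooks and let receiver 1 decode and cancel $x_2,\dots,x_k$ in this order before decoding $x_1$. By hypothesis, it sees $x_i$ at a signal-to-interference-plus-noise ratio of at least $P_i$, so the rate $\frac12\log(1+P_i)$ is supported.
\end{IEEEproof}

\section{Numerical Example}

Take $K=3$, $P_1=P_2=P_3=2$, $a=\sqrt8$ and $b=1/\sqrt2$. Then $T=2$ and $Q=18$, and the condition on $a$ in Theorem \ref{thm:three} holds with equality. The receiver \eqref{eq:receiver} is
\[
r_0=\frac{x_1}{\sqrt8}+x_2+z_0,\qquad r_3=\frac{3x_1}{\sqrt8}+3x_2+x_3+z_3 .
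\]
The copy of $y_1$ is $(r_0+r_3)/\sqrt2$. Cancelling $x_1$ from $r_0$, and then $x_1$ and $x_2$ from $r_3$, gives the copies of $y_2$ and $y_3$. The covariance matrix is
\[
\Sigma=\frac14\begin{pmatrix}13&27\\27&93\end{pmatrix},\qquad\det\Sigma=30 .
\]
The outer bound $\frac12\log30\approx2.45$ bits equals the rate $\frac12\log10+\frac12\log3$ of strategy $\M2$.

\section{Conclusions}
\label{sec:concl}

The sum-rate capacity theorem of \cite{PBC} for the Gaussian many-to-one XC follows from the MAC bound for the single receiver \eqref{eq:receiver}. Each channel condition has a direct meaning in this proof. The condition $\sum_{j\in\J}h_j^2\le1$ allows the noise of receiver 1 to be split among the antennas. The condition on $h_k$ says that the interference-free antenna hears transmitter $k$ at least as well as receiver $k$ does.

We have not enlarged the regions in which the exact sum-rate capacity is known. Nor have we revisited two side results of \cite{PBC}: the reduction of the XC to the IC when every $h_j^2\le1$, and the additional constant-gap region for the IC (Theorems 5 and 8 there).

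\end{document}
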